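\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lm}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Df}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\DeclareMathOperator{\cl}{cl}

\title{Short proofs that matroid quotient counts need not be unimodal or top-heavy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kofron showed that the quotient counts of a realizable matroid can have arbitrarily many peaks, and that quotient counts can fail to be top-heavy. We give short, self-contained proofs of both theorems. The peaks come from direct sums of affine planes. These have log-concave Whitney numbers, so the recent disproof of Rota's unimodality conjecture is not needed. We also prove Kofron's estimate for the quotient counts of $M\oplus U_{2,n}$ in a few lines, without assuming that $M$ is realizable.
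\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a matroid of rank $d$ on a finite set $E(M)$, and let $W_k(M)$ be its number of flats of rank $k$. Rota \cite{Rot71} conjectured that these \emph{Whitney numbers} are unimodal. Dowling and Wilson \cite{DW75} conjectured that they are \emph{top-heavy}, meaning that $W_k(M)\le W_{d-k}(M)$ for $k\le d/2$. The second conjecture is true \cite{HW17,BHMPW20}. The first is false: Divoux, Larson, Lowen and Wang \cite{DLLW26} used generalized theta graphs and Whittle's $q$-lift to obtain Whitney numbers with any prescribed number of peaks. Here a \emph{peak} of a sequence is a maximal run of equal terms that is larger than the terms next to it.

\begin{Df}
A matroid $Q$ on $E(M)$ is a \emph{quotient} of $M$ if all of its flats are flats of $M$. We write $q_k(M)$ for the number of quotients of $M$ of rank $k$.
\end{Df}

J.~Wang \cite{Wan24,Wan26} proposed that the poset of quotients of $M$ should resemble its lattice of flats. Kofron tested this proposal against the two conjectures above and proved the following theorems. The second answers a conjecture of June Huh in the negative.

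\begin{Thm}[\cite{Kof26}]\label{Thm:peaks}
For every $m\ge1$, some realizable matroid $N$ has at least $m$ peaks in the sequence $q_k(N)$.
\end{Thm}

\begin{Thm}[\cite{Kof26}]\label{Thm:top}
Let $M$ be the rank $d$ matroid obtained by deleting one point from $PG(d-1,q)$, where $d\ge5$ and $q$ is a prime power. Then $q_2(M)>q_{d-2}(M)$.
\end{Thm}

For Theorem~\ref{Thm:peaks}, Kofron shows that $q_k(M\oplus U_{2,n})=\Theta(n^{W_{k-1}(M)})$ when $M$ is realizable, using polymatroids for the upper bound and generic realizations for the lower bound. He then takes $M$ from \cite{DLLW26}. For Theorem~\ref{Thm:top}, he factors quotients into elementary ones, transports these by modular cuts, and applies Wang's theorem that the quotient poset of a projective geometry is self-dual.

In this note we prove both theorems directly, by keeping track of the flats that span a quotient. Apart from basic matroid theory \cite{Oxl11}, the only input is the standard tail bound for a binomial distribution. Our matroid for Theorem~\ref{Thm:peaks} is a direct sum of affine planes. Its Whitney numbers are log-concave, so peaks in quotient counts need not come from peaks in flat counts. We do not need Kofron's estimate, but our two preliminary lemmas give it at once, for all matroids.

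\begin{Thm}\label{Thm:line}
Let $M$ be any matroid, let $n\ge2$ and $1\le k\le r(M)+2$, and put $W=W_{k-1}(M)$. Then
\[
n(n-1)\cdots(n-W+1)\le q_k(M\oplus U_{2,n})\le 2^{W_k(M)+W_{k-2}(M)}(n+2)^W .
\]
\end{Thm}

\subsection{Acknowledgements}
Several ingredients are borrowed. Lemma~\ref{Lm:span}(b) is a form of the encoding that Kofron uses for $M\oplus U_{2,n}$, and the injections in the proof of Theorem~\ref{Thm:line} are also his. Lemma~\ref{Lm:stable} is the sparse paving construction of Piff--Welsh and Knuth \cite{PW71,Knu74}, carried out in an arbitrary lattice of flats. It is a special case of Crapo's theory of modular cuts \cite{Cra65}, and for projective geometries it is the usual lower bound on the number of $q$-matroids (see \cite[Section 3]{JJP26}). The coloring in Section~\ref{Sec:lower} adapts that of Graham and Sloane \cite{GS80}. In Section~\ref{Sec:top}, the matroid, the comparison with $q_2(PG(d-1,q))$, and the quotient that does not extend all come from \cite{Kof26}. The map in Proposition~\ref{Prop:dual} is modelled on Wang's self-duality and on duality of $q$-matroids \cite{JP18}.

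\subsection{Statement on AI use}
This note was written by an AI model.

\section{Preliminaries}

Let $Q$ be a quotient of $N$ and let $X\subseteq E(N)$. Since $\cl_Q(X)$ is a flat of $N$, it contains $\cl_N(X)$. Hence
\begin{equation}\label{eq:rank}
r_Q(X)=r_Q(\cl_N(X))\le r_N(X),
\end{equation}
where the inequality follows by applying the equality to a basis of $N|X$. We say that $X$ \emph{spans} $Q$ if $r_Q(X)=r(Q)$. The first lemma supplies all of our upper bounds.

\begin{Lm}\label{Lm:span}
Let $Q$ be a rank $k$ quotient of $N$.
\begin{enumerate}
\item[(a)] $Q$ is determined by which rank $k$ flats of $N$ span it.
\item[(b)] If $N=M\oplus A$ and $F$ is a rank $k-1$ flat of $M$, then $\{x\in E(A): F\cup x \text{ does not span } Q\}$ is a flat of $A$.
\end{enumerate}
\end{Lm}

\begin{proof}
By \eqref{eq:rank}, a $k$-set is a basis of $Q$ exactly when its closure in $N$ is a rank $k$ flat that spans $Q$. This gives (a). In (b) we have $r_Q(F)\le k-1$. The set in question is $\cl_Q(F)\cap E(A)$ if equality holds, and is $E(A)$ otherwise.
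\end{proof}

The second lemma supplies the lower bounds.

\begin{Df}
A set of rank $k$ flats is \emph{stable} if no two of its members contain a common flat of rank $k-1$.
\end{Df}

\begin{Lm}\label{Lm:stable}
If $1\le k<r(N)$, then $q_k(N)$ is at least the number of stable sets of rank $k$ flats of $N$.
\end{Lm}

\begin{proof}
Given a stable set $\mathcal S$, let $\mathcal H$ consist of the members of $\mathcal S$ and the rank $k-1$ flats that lie in no member of $\mathcal S$. Each rank $k-1$ flat lies in exactly one member of $\mathcal H$, so distinct members of $\mathcal H$ meet in rank at most $k-2$. Let $\mathcal F$ consist of the flats of rank at most $k-2$, the members of $\mathcal H$, and $E(N)$. Then $\mathcal F$ is closed under intersection. For $F\in\mathcal F$ and $e\notin F$, some cover of $F$ in $\mathcal F$ contains $e$: take $\cl_N(F\cup e)$ if $r_N(F)<k-2$, the member of $\mathcal H$ containing $F\cup e$ if $r_N(F)=k-2$, and $E(N)$ if $F\in\mathcal H$.

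These are the flat axioms, so $\mathcal F$ defines a rank $k$ quotient with hyperplanes $\mathcal H$. The rank $k$ flats of $N$ that do not span it are exactly those in $\mathcal S$. Different stable sets therefore give different quotients.
\end{proof}

As a first example, we add a long line to a matroid.

\begin{proof}[Proof of Theorem~\ref{Thm:line}]
Let $U_{2,n}$ have ground set $[n]$. A rank $k$ flat of $M\oplus U_{2,n}$ has the form $F$, $F\cup[n]$ or $F\cup x$ with $x\in[n]$, where $F$ is a flat of $M$ of rank $k$, $k-2$ or $k-1$ respectively. Each flat of the first two kinds either spans a given quotient or does not. For each $F$ of rank $k-1$, the elements $x$ such that $F\cup x$ does not span form one of the $n+2$ flats of $U_{2,n}$, by Lemma~\ref{Lm:span}(b). The upper bound now follows from Lemma~\ref{Lm:span}(a).

The lower bound is trivial for $k=r(M)+2$, where $W=0$. For smaller $k$, each injection $\phi$ from the rank $k-1$ flats of $M$ to $[n]$ gives a different set $\{F\cup\phi(F)\}_F$ of rank $k$ flats. This set is stable, because two of its members meet in a flat $F\cap F'$ of rank at most $k-2$. Apply Lemma~\ref{Lm:stable}.
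\end{proof}

\section{Unimodality}

The affine plane $AG(2,t)$ has rank $3$. It has $t^2$ points and $t^2+t$ lines, and the lines fall into $t+1$ directions. Points and lines are almost equally numerous, so the ranks of the flats in a direct sum of large planes follow an almost binomial distribution. However, a stable set in a plane contains at most one point, while it can contain all lines of one direction. Points of large planes therefore contribute little to the number of quotients. We use planes of $m$ different sizes, so that $\log q_k$ behaves like a sum of $m$ binomial distributions with different centers.

Fix $m\ge1$, let $n\ge3$, and put $s=4mn$ and $T=4^s$. Divide $\{1,\dots,s\}$ into $m$ consecutive blocks of length $4n$, and set $t_i=4^{hn}T$ for $i$ in the $h$th block. Define
\[
A_i=AG(2,t_i),\qquad N=A_1\oplus\dots\oplus A_s,\qquad P=\prod_{i=1}^s t_i^2 .
\]
Note that $T\le t_i\le 2^{s/2}T$. A flat of $N$ is a union of flats $F_i$ of the planes $A_i$, and its \emph{type} is the vector $(r(F_1),\dots,r(F_s))\in\{0,1,2,3\}^s$.

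\begin{Thm}\label{Thm:planes}
Let $1\le j\le 2m+1$. Then
\begin{align}
\log_2 q_{2s-jn}(N)&\le 12s\left(me^{-n/(2m)}+4^{-s}\right)\frac{P}{T^2} &&\text{if $j$ is odd,}\label{eq:upper}\\
\log_2 q_{2s-jn}(N)&\ge \frac{1}{s(s+1)}\cdot\frac{P}{T^2} &&\text{if $j$ is even.}\label{eq:lower}
\end{align}
\end{Thm}

\begin{proof}[Proof of Theorem~\ref{Thm:peaks}]
Each $t_i$ is a power of $2$, so $N$ is realizable over $\overline{\mathbb F}_2$. As $n$ grows, the coefficient of $P/T^2$ decays exponentially in \eqref{eq:upper} and only polynomially in \eqref{eq:lower}. For large $n$, each term with $j$ even thus exceeds each term with $j$ odd. There is then a peak strictly between the ranks $2s-(2h+1)n$ and $2s-(2h-1)n$ for each $h=1,\dots,m$.
\end{proof}

\begin{rmk}
The Whitney numbers of $N$ are the convolution of the positive log-concave sequences $(1,t_i^2,t_i^2+t_i,1)$. Convolution preserves this property \cite{Hog74}, so $W_k(N)$ is log-concave and has a single peak.
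\end{rmk}

It remains to prove the two halves of Theorem~\ref{Thm:planes}.

\subsection{The upper bound}

\begin{proof}[Proof of \eqref{eq:upper}]
Put $u=jn$ and $k=2s-u$. For each type $\tau$ with sum $k$ we will choose an index $i$ with $\tau_i\ne2$. The part of a flat of type $\tau$ outside $A_i$ can be chosen in
\[
w(\tau)=\prod_{a\ne i}W_{\tau_a}(A_a)
\]
ways. Given a rank $k$ quotient $Q$, record for each such choice which of its completions to a flat of type $\tau$ fail to span $Q$. If $\tau_i\in\{0,3\}$, there is one completion, and so there are two possible records. If $\tau_i=1$, Lemma~\ref{Lm:span}(b) says that the record is one of the $2t_i^2+t_i+2\le2^{6s}$ flats of $A_i$. The records determine $Q$ by Lemma~\ref{Lm:span}(a). Hence
\[
\log_2q_k(N)\le 6s\sum_\tau w(\tau).
\]
We bound the sum using $W_{\tau_a}(A_a)\le(1+1/T)\,t_a^2$ and $(1+1/T)^s\le2$.

First suppose that $\tau_b\in\{0,3\}$ for some $b$. Since $k\le 2s-3$, we can choose $i\neq b$ with $\tau_i\neq2$. Then $w(\tau)\le 2P/(t_b^2t_i^2)\le 2P/T^4$. There are at most $4^s=T$ such types, so together they contribute at most $2\cdot4^{-s}P/T^2$.

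Every other type consists of $u$ ones and $s-u$ twos. Let $i$ be the position of the last one. There are at most $\binom{4hn}{u}$ types for which $i$ lies in the $h$th block, and each has $w(\tau)\le 2P/t_i^2=2\cdot2^{-4hn}P/T^2$. Hoeffding's inequality \cite{Hoe63} gives $2^{-L}\binom Lu\le e^{-2(u-L/2)^2/L}$ for every $L\ge1$. Since $j$ is odd, $|u-2hn|\ge n$, and so
\[
2^{-4hn}\binom{4hn}{u}\le e^{-n/(2h)}\le e^{-n/(2m)} .
\]
Summing over $h$, these types contribute at most $2me^{-n/(2m)}P/T^2$. Adding the two contributions proves \eqref{eq:upper}.
\end{proof}

\subsection{The lower bound}\label{Sec:lower}

\begin{proof}[Proof of \eqref{eq:lower}]
Write $j=2h$, and put $L=4hn$ and $c=t_L^2=2^LT^2$. Consider the flats of $N$ that consist of a point in exactly half of the first $L$ planes and a line in every other plane. They have rank $2s-jn$, and there are at least $\binom{L}{L/2}P\ge 2^LP/(s+1)$ of them.

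In each of the first $L$ planes, label the points by distinct residues modulo $c$. In each of the $s$ planes, label the directions by distinct residues modulo $c$, and give every line the label of its direction. This is possible because $t_i+1\le T^2\le c$. Give each of our flats $F$ the color
\[
\Bigl(\ \sum_{i=1}^s i\cdot r(F_i) \bmod s,\quad \sum_{i=1}^s \operatorname{label}(F_i)\bmod c\ \Bigr).
\]
Suppose that two of our flats $F\ne F'$ cover a common flat. Each is obtained from the common flat by raising the rank by one in a single plane, say $A_a$ for $F$ and $A_b$ for $F'$. If $a\ne b$, the first coordinates of their colors differ by $a-b\not\equiv0 \pmod s$. If $a=b$, then $F$ and $F'$ agree outside $A_a$, and inside $A_a$ they are distinct points or distinct lines through a common point. In that case the second coordinates differ.

Every color class is therefore stable. There are $sc$ colors, so some class has size at least
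\[
\frac{2^LP}{(s+1)\,sc}=\frac1{s(s+1)}\cdot\frac{P}{T^2}.
\]
All subsets of this class are stable, and Lemma~\ref{Lm:stable} gives \eqref{eq:lower}.
\end{proof}

\section{Top-heaviness}\label{Sec:top}

Let $V=\mathbb F_q^d$ with $d\ge5$, let $G=PG(d-1,q)$ be its projective geometry, and let $M=G\setminus p$. We identify a subspace of $V$ with its set of points, and dimensions are vector space dimensions. Every line of $G$ has at least three points, so
\begin{equation}\label{eq:span}
\cl_G(X\setminus p)=X\quad\text{for every subspace $X$ with $\dim X\ge2$.}
\end{equation}
Theorem~\ref{Thm:top} is the combination of the next two propositions.

\begin{Prop}\label{Prop:dual}
$q_{d-2}(M)\le q_2(G)$.
\end{Prop}

\begin{proof}
The hyperplanes of $V$ are the points of the dual geometry $G'\cong G$, in which the line through $B$ and $C$ consists of the hyperplanes containing $B\cap C$. Let $Q$ be a rank $d-2$ quotient of $M$. For a subspace $X$, put $\rho(X)=r_Q(X\setminus p)$, and call $X$ \emph{full} if $\rho(X)=d-2$. Let
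\[
\mathcal B=\bigl\{\{B,C\}: B\ne C \text{ are hyperplanes and } B\cap C\text{ is full}\bigr\}.
\]
The rank $d-2$ flats of $M$ are the sets $(B\cap C)\setminus p$ with $B\ne C$. Thus $\mathcal B$ is nonempty, and it determines $Q$ by Lemma~\ref{Lm:span}(a). It suffices to show that $\mathcal B$ is the set of bases of a quotient of $G'$.

For a full hyperplane $H$, let $K(H)$ be the set of hyperplanes $B$ with $\{H,B\}\notin\mathcal B$, including $H$ itself. We claim that for distinct $B,C\in K(H)$,
\begin{equation}\label{eq:claim}
\text{no codimension $2$ subspace $X$ containing $Y=H\cap B\cap C$ is full.}
\end{equation}
We may assume $B\ne H$. If $Y$ has codimension $2$, then $X=H\cap B$, which is not full. Otherwise $H\cap B$ and $H\cap C$ are non-full subspaces of codimension $2$ with sum $H$. Submodularity, together with \eqref{eq:rank} and \eqref{eq:span}, gives
\[
\rho(Y)\le\rho(H\cap B)+\rho(H\cap C)-\rho(H)\le 2(d-3)-(d-2)=d-4 .
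\]
Since $\dim Y=d-3\ge2$, \eqref{eq:span} shows that $X\setminus p$ is the closure in $M$ of $Y\setminus p$ and one more point. Hence $\rho(X)\le d-3$, which proves \eqref{eq:claim}.

Now let $\{H,H'\}$ and $\{B,C\}$ belong to $\mathcal B$. Then $H$ is full, and \eqref{eq:claim} with $X=B\cap C$ shows that $\{H,B\}$ or $\{H,C\}$ belongs to $\mathcal B$. This is the basis exchange axiom, so $\mathcal B$ defines a rank $2$ matroid. Its rank $1$ flats are the sets $K(H)$ with $H$ a non-loop. If $B,C\in K(H)$ are distinct and $D\ne H$ is a hyperplane containing $B\cap C$, then \eqref{eq:claim} with $X=H\cap D$ gives $D\in K(H)$. So each $K(H)$ is a flat of $G'$. Every proper flat of our matroid is an intersection of these, and hence the matroid is a quotient of $G'$.
\end{proof}

\begin{Prop}
$q_2(G)<q_2(M)$.
\end{Prop}

\begin{proof}
Let $R$ be a rank $2$ quotient of $G$. By \eqref{eq:rank} and \eqref{eq:span}, we have $r_R(X)=r_R(X\setminus p)$ for every subspace $X$ with $\dim X\ge2$. So the quotient $R\setminus p$ of $M$ has rank $2$, and it determines which lines of $G$ span $R$. By Lemma~\ref{Lm:span}(a), the map $R\mapsto R\setminus p$ is injective.

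To see that it is not surjective, take three distinct lines $\ell_1,\ell_2,\ell_3$ through $p$. Let $Q$ be the loopless rank $2$ matroid on $E(M)$ whose parallel classes are $\ell_1\setminus p$, $\ell_2\setminus p$ and singletons. These are flats of $M$, so $Q$ is a quotient of $M$. Suppose $Q=R\setminus p$. Then $\ell_1$ and $\ell_2$ have rank $1$ in $R$ and their union has rank $2$, so $r_R(p)=0$ by submodularity. The line $\ell_3$ is the closure in $G$ of $p$ and one more point, so $r_R(\ell_3)\le1$. But $r_Q(\ell_3\setminus p)=2$, a contradiction.
\end{proof}

\begin{thebibliography}{BHMPW20}

\bibitem[BHMPW20]{BHMPW20} T.~Braden, J.~Huh, J.~P.~Matherne, N.~Proudfoot and B.~Wang, \emph{Singular Hodge theory for combinatorial geometries}, arXiv:2010.06088.

\bibitem[Cra65]{Cra65} H.~H.~Crapo, \emph{Single-element extensions of matroids}, J. Res. Nat. Bur. Standards Sect. B \textbf{69B} (1965), 55--65.

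\bibitem[DLLW26]{DLLW26} A.~Divoux, M.~Larson, C.~Lowen and S.~Wang, \emph{Matroid flat counts can have many peaks}, arXiv:2608.07342.

\bibitem[DW75]{DW75} T.~A.~Dowling and R.~M.~Wilson, \emph{Whitney number inequalities for geometric lattices}, Proc. Amer. Math. Soc. \textbf{47} (1975), 504--512.

\bibitem[GS80]{GS80} R.~L.~Graham and N.~J.~A.~Sloane, \emph{Lower bounds for constant weight codes}, IEEE Trans. Inform. Theory \textbf{26} (1980), 37--43.

\bibitem[Hoe63]{Hoe63} W.~Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem[Hog74]{Hog74} S.~G.~Hoggar, \emph{Chromatic polynomials and logarithmic concavity}, J. Combin. Theory Ser. B \textbf{16} (1974), 248--254.

\bibitem[HW17]{HW17} J.~Huh and B.~Wang, \emph{Enumeration of points, lines, planes, etc.}, Acta Math. \textbf{218} (2017), 297--317.

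\bibitem[JJP26]{JJP26} B.~Jany, R.~Jurrius and R.~Pendavingh, \emph{Counting $q$-matroids}, arXiv:2606.20348.

\bibitem[JP18]{JP18} R.~Jurrius and R.~Pellikaan, \emph{Defining the $q$-analogue of a matroid}, Electron. J. Combin. \textbf{25} (2018), arXiv:1610.09250.

\bibitem[Knu74]{Knu74} D.~E.~Knuth, \emph{The asymptotic number of geometries}, J. Combin. Theory Ser. A \textbf{16} (1974), 398--400.

\bibitem[Kof26]{Kof26} C.~Kofron, \emph{On the failure of unimodality and top-heaviness for matroid quotient counts}, arXiv:2611.39409.

\bibitem[Oxl11]{Oxl11} J.~Oxley, \emph{Matroid Theory}, second edition, Oxford University Press, 2011.

\bibitem[PW71]{PW71} M.~J.~Piff and D.~J.~A.~Welsh, \emph{The number of combinatorial geometries}, Bull. London Math. Soc. \textbf{3} (1971), 55--56.

\bibitem[Rot71]{Rot71} G.-C.~Rota, \emph{Combinatorial theory, old and new}, Actes du Congr\`es International des Math\'ematiciens (Nice, 1970), Tome 3, 1971, 229--233.

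\bibitem[Wan24]{Wan24} J.~Wang, \emph{Lorentzian polynomials and the incidence geometry of tropical linear spaces}, arXiv:2412.12059.

\bibitem[Wan26]{Wan26} J.~Wang, thesis, 2026, as cited in \cite{Kof26}.

\end{thebibliography}

\end{document}
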